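\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DKL}{\mathcal{D}_{\mathrm{KL}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Poi}{Poisson}

\title{A Short Proof of Domain Sparsification using Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the domain sparsification theorem of Anari, Derezi\'nski, Vuong, and Yang. The theorem says that, given overestimates of the marginals, sampling from a $(1/\alpha)$-entropically independent distribution on $k$-subsets of $[n]$ reduces to sampling under an external field with $n^{1-\alpha}\poly(k)$ nonzero entries. The proof has two steps of a few lines each. First, the definition of entropic independence, applied to a conditioning, shows that the distribution is spread. Second, a spread distribution is nearly unchanged on average by independent mean-one weights, even very sparse ones.

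The argument uses no isotropic transformation, no Markov chain, and no generating-polynomial characterization of entropic independence. It also shows that spread alone is a sufficient hypothesis.
\end{abstract}

\section{Introduction}

Many algorithms save time by discarding most of their input at random and reweighting the rest. For a distribution $\mu$ on the $k$-subsets of a large ground set $[n]$, one would like to discard most of the \emph{elements} and still be able to draw a sample from $\mu$.

As an example, let $\mu$ pick a uniformly random edge of a perfect matching on $n$ vertices, and keep each vertex with probability $s$. An edge survives with probability $s^2$, so we must keep about $\sqrt n$ vertices. If the matching is replaced by the complete graph, a constant number suffices. Both distributions have marginals $2/n$. They differ in the probability of containing a given \emph{pair}: this is about the product of the two marginals for the complete graph, but can be the square root of that product for the matching.

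Do such containment probabilities explain sparsification in general? We show that they account for the main theorem of Anari, Derezi\'nski, Vuong, and Yang \cite{ADVY22}. To state it, write $z^S=\prod_{i\in S}z_i$. An \emph{external field} $\lambda\in\R^n_{\ge0}$ turns $\mu$ into the distribution
\[
(\lambda\star\mu)(S)=\frac{\mu(S)\lambda^S}{g(\lambda)},
\qquad\text{where}\qquad
g(\lambda)=\sum_T\mu(T)\lambda^T .
\]
If $g(\lambda)=0$, we let $\lambda\star\mu$ output a failure symbol, which counts toward the error.

\begin{theorem}[{\cite[Theorem 1]{ADVY22}, with explicit parameters}]\label{thm:main}
Let $\mu$ be a $(1/\alpha)$-entropically independent distribution on $\binom{[n]}{k}$, and let $\epsilon\in(0,1)$. Assume access to numbers $p_1,\dots,p_n$ satisfying
\[
\textstyle\sum_i p_i=k\qquad\text{and}\qquad \P_{T\sim\mu}[i\in T]\le Cp_i\quad\text{for all }i,
\]
and to independent draws from $(p_i/k)_{i\in[n]}$. Put
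\[
t=\frac{4k}{\epsilon}\,(eCk)^{\alpha}\,n^{1-\alpha}.
\]
In time $O(t)$ one can generate a random external field $\hat\lambda$ with at most $4t$ nonzero entries such that the law of a sample from $\hat\lambda\star\mu$, averaged over $\hat\lambda$, is within total variation distance $\epsilon$ of $\mu$.
\end{theorem}

For constant $C$ and $\epsilon$ we have $t=n^{1-\alpha}\poly(k)$, uniformly in $\alpha$. The bounds on time and sparsity hold in the worst case. The proof is in Section~\ref{sec:algorithm}.

The analysis in \cite{ADVY22} gives somewhat more than its main theorem states: the polynomial in $k$ is $k^{2\alpha}$ rather than $k^{1+\alpha}$, and from a known set in $\supp(\mu)$ the error can be reduced geometrically by iteration. Section~\ref{sec:refined} recovers both refinements. It is not needed for Theorem~\ref{thm:main}.

\subsection{Applications}

Fractional log-concavity with parameter $\alpha$ implies $(1/\alpha)$-entropic independence \cite{AJKPV21}, and this supplies the examples in \cite{ADVY22}. Among them are the vertex sets of fixed-size matchings and nonsymmetric determinantal point processes. Anari \cite{Ana26} recently showed that both have $\alpha=1/2$, so that their domains shrink to size $\sqrt n\,\poly(k)$.

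\subsection{Related Work}

\subsubsection*{Intermediate Sampling}

Derezi\'nski \cite{Der19} sampled determinantal point processes through an intermediate sample built from a Poisson number of i.i.d.\ draws, a device we borrow. Anari and Derezi\'nski \cite{AD20} treated log-concave generating polynomials, where $\alpha=1$, with a Markov chain that reweights i.i.d.\ draws by their inverse probabilities. They also bounded containment probabilities in terms of marginals using entropy contraction. Our Lemma~\ref{lem:spread} is an inequality of that kind for general $\alpha$.

The closest work is \cite{ADVY22}, which has the only earlier proof of Theorem~\ref{thm:main} for general $\alpha$ that we know. From it we take the idea of bounding each output probability from below using the convexity of $1/x$. For the smaller class of strongly Rayleigh distributions, Anari, Liu, and Vuong \cite{ALV22} reach domain size $\widetilde O(k)$ by a more involved local-to-global analysis.

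\subsubsection*{Spread Measures and Second Moments}

A random set is $R$-spread if it contains each fixed set $A$ with probability at most $R^{-|A|}$. This notion is central to work on sunflowers \cite{ALWZ21} and thresholds \cite{Tal10,FKNP21}, where it guarantees that a random subset of the ground set contains a member of the support. Bounding a second moment by summing the spread condition over possible overlaps is standard in that area; see Mossel, Niles-Weed, Sun, and Zadik \cite{MNSZ22}. Durfee, Peebles, Peng, and Rao \cite{DPPR17}, building on Janson \cite{Jan94}, used a similar computation with negative correlation to show that random sparsification preserves the spanning tree distribution. Our contribution is to observe that entropic independence gives enough spread for this method to prove Theorem~\ref{thm:main}, and to give a very short form of the computation.

\subsection{Overview of Techniques}

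Give the elements independent weights $\lambda_i$ of mean one. The numerator of $(\lambda\star\mu)(S)$ is then an unbiased estimate of $\mu(S)$, and only the denominator $Z=g(\lambda)$ can cause a bias. The inequality $1/Z\ge 2-Z$ removes the denominator. What remains is a sum, over subsets $A\subseteq S$, of containment probabilities times variances.

Entropic independence bounds each containment probability by $\prod_{i\in A}(em_i)^\alpha$, where the $m_i$ are the marginals. So $\lambda_i$ may have variance of order $1/(km_i^\alpha)$, which lets it be nonzero with probability only $O(km_i^\alpha)$. These probabilities sum to $O(k^{1+\alpha}n^{1-\alpha})$.

\section{Preliminaries}

Throughout, $\mu$ is a probability distribution on $\binom{[n]}{k}$ with $k\ge1$, and $m_i=\P_{T\sim\mu}[i\in T]$. Since $\sum_i m_i=k$, the constant in Theorem~\ref{thm:main} satisfies $C\ge1$. Logarithms are natural. An operation on real numbers, a uniform random draw, a lookup of $p_i$, and an oracle call each take unit time.

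\subsection{Poisson Sampling}

We use the splitting property of the Poisson distribution. Let $r_1,\dots,r_n>0$ have sum $2t$, let $M\sim\Poi(2t)$, and make $M$ independent draws from $(r_i/2t)_{i\in[n]}$. Then the numbers $N_i$ of occurrences of each $i$ are independent, with $N_i\sim\Poi(r_i)$. A $\Poi(r)$ variable has mean and variance $r$, so Chebyshev's inequality gives
\begin{equation}\label{eq:tail}
\P[M>3t]\le 2/t.
\end{equation}

\subsection{Entropic Independence}

\begin{definition}[\cite{AJKPV21}]
For $\alpha\in(0,1]$, the distribution $\mu$ is \emph{$(1/\alpha)$-entropically independent} if every distribution $\nu$ on $\supp(\mu)$, with marginals $q_i=\P_{T\sim\nu}[i\in T]$, satisfies
\begin{equation}\label{eq:ei}
\alpha\sum_{i=1}^n q_i\log\frac{q_i}{m_i}\;\le\;\DKL(\nu\,\|\,\mu):=\sum_T\nu(T)\log\frac{\nu(T)}{\mu(T)}.
\end{equation}
\end{definition}

The left side is $\alpha k\,\DKL(q/k\,\|\,m/k)$, so this is the definition used in \cite{ADVY22}. Terms with $q_i=0$ or $\nu(T)=0$ are zero. From $\log x\le x-1$ we have, for $a,b\ge0$,
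\begin{equation}\label{eq:log}
a\log(a/b)\ge a-b.
\end{equation}

\section{Sparsification Algorithm}\label{sec:algorithm}

\subsection{Independent Weights}

We begin with a bound that holds for every distribution $\mu$.

\begin{proposition}\label{prop:weights}
Let $\lambda_1,\dots,\lambda_n\ge0$ be independent, with mean $1$ and finite variances $v_1,\dots,v_n$. Then for every $S\in\binom{[n]}{k}$,
\[
\E\big[(\lambda\star\mu)(S)\big]\;\ge\;\mu(S)\Big(2-\sum_{A\subseteq S}v^A\,\P_{T\sim\mu}[A\subseteq T]\Big).
\]
\end{proposition}

\begin{proof}
Since $1/Z\ge2-Z$ for $Z>0$,
\[
(\lambda\star\mu)(S)\ge\mu(S)\lambda^S\Big(2-\sum_T\mu(T)\lambda^T\Big).
\]
This also holds when $g(\lambda)=0$, because both sides then vanish. Now take expectations, using $\E[\lambda^S]=1$ and
\[
\E[\lambda^S\lambda^T]=\prod_{i\in S\cap T}(1+v_i)=\sum_{A\subseteq S\cap T}v^A.\qedhere
\]
\end{proof}

\subsection{Domain Sparsification via Poisson Weights}\label{subsec:poisson}

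Set $r_i=t\,(p_i/k+1/n)$, so that $\sum_i r_i=2t$. The field is defined as follows.
\begin{enumerate}
\item Let $M\sim\Poi(2t)$. Draw $M$ independent elements, each from the oracle or uniformly from $[n]$ according to a fair coin.
\item Let $\lambda_i=N_i/r_i$, where $N_i$ is the number of times $i$ was drawn.
\item Return $\hat\lambda=\lambda$ if $M\le4t$, and $\hat\lambda=0$ otherwise.
\end{enumerate}
By the splitting property, the $\lambda_i$ are independent, with mean $1$ and variance $v_i=1/r_i$.

Entropic independence enters only through the next lemma, which is proved in Section~\ref{subsec:spread}.

\begin{lemma}[Spread]\label{lem:spread}
If $\mu$ is $(1/\alpha)$-entropically independent, then for every $A\subseteq[n]$,
\begin{equation}\label{eq:spread}
\P_{T\sim\mu}[A\subseteq T]\le\prod_{i\in A}(em_i)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
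The sum of two nonnegative numbers is at least any weighted geometric mean of them, so
\[
r_i\ge t\,(p_i/k)^\alpha(1/n)^{1-\alpha}=\frac{4k}{\epsilon}(eCp_i)^\alpha\ge\frac{4k}{\epsilon}(em_i)^\alpha .
\]
By Lemma~\ref{lem:spread}, every $k$-set $S$ therefore satisfies
\[
\sum_{A\subseteq S}v^A\,\P_{T\sim\mu}[A\subseteq T]
\le\sum_{A\subseteq S}\Big(\frac{\epsilon}{4k}\Big)^{|A|}
=\Big(1+\frac{\epsilon}{4k}\Big)^k\le e^{\epsilon/4}\le 1+\frac\epsilon2 .
\]
Proposition~\ref{prop:weights} gives $\E[(\lambda\star\mu)(S)]\ge(1-\epsilon/2)\mu(S)$ for all $S$. Hence a sample from $\lambda\star\mu$ is within total variation distance $\epsilon/2$ of $\mu$. Passing to $\hat\lambda$ adds at most $\P[M>4t]\le2/t\le\epsilon/2$, by \eqref{eq:tail}. The field $\hat\lambda$ is built from at most $4t$ draws, which gives the sparsity and the running time.
\end{proof}

\begin{remark}[Running time]
To generate $M$, count the arrivals of a rate-one Poisson process in $[0,2t]$, and return $0$ as soon as the count exceeds $4t$. Otherwise make the draws, tally them in a lazily initialized array, and list the nonzero entries. Only the $p_i$ of drawn elements are read, so this takes $O(t)$ operations in the worst case.
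\end{remark}

\subsection{Advantage Over Markov Chain Intermediate Sampling}

The proof in \cite{ADVY22} first splits elements into copies to make the marginals nearly uniform, and checks that this preserves entropic independence. It then sets up a Markov chain and bounds its transition probabilities. That bound combines conditioning on the target set, two-sided estimates for sampling without replacement, and the characterization of entropic independence by an inequality for $g(z_1^\alpha,\dots,z_n^\alpha)$ from \cite{AJKPV21}.

None of these steps is needed here. Unequal marginals are absorbed by the variances, and independence makes the expectations exact. The definition \eqref{eq:ei} is used directly, and only for conditionings of $\mu$. No starting set in $\supp(\mu)$ is required. Moreover, the proof applies to every distribution satisfying \eqref{eq:spread}, which can be much weaker than entropic independence.

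\begin{example}
Split $[n]$ into two equal halves, choose one by a fair coin, and output a uniform $k$-subset of it. Then $m_i=k/n$ and $\P[A\subseteq T]\le(2k/n)^{|A|}$. So \eqref{eq:spread} holds with $\alpha=1$, and a domain of size $O(k^2/\epsilon)$ suffices. In contrast, taking $\nu$ to be $\mu$ conditioned on one half turns \eqref{eq:ei} into $\alpha k\log2\le\log2$, so entropic independence holds only for $\alpha\le1/k$.
\end{example}

\subsection{Proof of Lemma~\ref{lem:spread}}\label{subsec:spread}

\begin{proof}
We may assume $\P[A\subseteq T]>0$. Let $\nu$ be $\mu$ conditioned on $A\subseteq T$, with marginals $q_i$. Then $\DKL(\nu\,\|\,\mu)=\log(1/\P[A\subseteq T])$, and $q_i=1$ for $i\in A$. By \eqref{eq:log}, the other coordinates contribute
\[
\sum_{i\notin A}q_i\log\frac{q_i}{m_i}\ge\sum_{i\notin A}(q_i-m_i)\ge(k-|A|)-k=-|A|.
\]
Thus \eqref{eq:ei} gives
\[
\log\frac1{\P[A\subseteq T]}\ge\alpha\sum_{i\in A}\Big(\log\frac1{m_i}-1\Big),
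\]
which is \eqref{eq:spread}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Refined Bound and Error Reduction}\label{sec:refined}

We now show that the same Poisson field gives the finer guarantees of the chain in \cite{ADVY22}. These are domain size $O(n^{1-\alpha}(Ck^2)^\alpha)$ for constant $\epsilon$, a pointwise lower bound on the output law, and geometric convergence.

For this we apply \eqref{eq:ei} to an external field instead of a conditioning. The resulting lemma is a form of the generating-polynomial inequality of \cite{AJKPV21}, as used in \cite{ADVY22}. We include a direct proof.

\begin{lemma}\label{lem:tilt}
If $\mu$ is $(1/\alpha)$-entropically independent and $z\in[1,L]^n$, then
\[
\log g(z)\le L^{1/\alpha-1}\sum_i m_i(z_i-1).
\]
\end{lemma}

\begin{proof}
Let $\nu=z\star\mu$, with marginals $q_i$. Then $\DKL(\nu\,\|\,\mu)=\sum_iq_i\log z_i-\log g(z)$. By \eqref{eq:ei}, \eqref{eq:log}, and $\sum_i q_i=\sum_i m_i$,
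\[
\log g(z)\le-\alpha\sum_iq_i\log\frac{q_i}{m_iz_i^{1/\alpha}}
\le\alpha\sum_i\big(m_iz_i^{1/\alpha}-q_i\big)
=\alpha\sum_im_i\big(z_i^{1/\alpha}-1\big).
\]
Finally, $\alpha(z_i^{1/\alpha}-1)\le L^{1/\alpha-1}(z_i-1)$ by the mean value theorem.
\end{proof}

Keep the assumptions of Theorem~\ref{thm:main}, but run the algorithm of Section~\ref{subsec:poisson} with
\[
t=8\,n^{1-\alpha}(Ck^2/\epsilon)^\alpha .
\]
We may assume $t\le n$, since otherwise the all-ones field is sparse enough. Let $S_0$ be either empty or a member of $\supp(\mu)$, put $b_i=\one[i\in S_0]/r_i$, and draw $S_1\sim(\hat\lambda+b)\star\mu$. This field has at most $4t+k$ nonzero entries. If $S_0\in\supp(\mu)$, the draw never fails.

\begin{proposition}\label{prop:refined}
For every $k$-set $S$ we have $\P[S_1=S]\ge(1-\epsilon)\mu(S)$. Moreover, after $j$ steps from any start, the Markov chain $S_0\mapsto S_1$ on $\supp(\mu)$ is within total variation distance $\epsilon^j$ of $\mu$.
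\end{proposition}

\begin{proof}
The choice of $t$ says that
\begin{equation}\label{eq:t}
(8n/t)^{1/\alpha-1}\cdot Ck^2/t=\epsilon/8 .
\end{equation}
The first factor is at least $1$, so $t\ge8k^2/\epsilon$. Let $G$ be the event $M\le4t$. Using $(\lambda+b)^S\ge\lambda^S$ and $\one_G/Z\ge2\cdot\one_G-Z$, we get, as in Proposition~\ref{prop:weights},
\[
\P[S_1=S]\ge\mu(S)\Big(2\,\E[\one_G\lambda^S]-\E[\lambda^Sg(\lambda+b)]\Big).
\]

For the first term, the formula for Poisson probabilities gives
\begin{equation}\label{eq:shift}
\P[N+\one_S=y]=(y/r)^S\,\P[N=y]\qquad\text{for all }y\in\mathbb{Z}_{\ge0}^n,
\end{equation}
where $\one_S$ is the indicator vector of $S$ and $y/r$ is taken coordinatewise. Sum this over all $y$ with $\sum_iy_i\le4t$. By $k\le t$ and \eqref{eq:tail},
\[
\E[\one_G\lambda^S]=\P[M+k\le4t]\ge1-2/t\ge1-\epsilon/4.
\]

For the second term, independence gives $\E[\lambda^Sg(\lambda+b)]=g(z)$, where
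\[
z_i=1+\frac{\one[i\in S]+\one[i\in S_0]}{r_i}.
\]
Since $1/r_i\le n/t$ and $m_i/r_i\le Ck/t$, we have $z_i\le8n/t$ and $\sum_im_i(z_i-1)\le2Ck^2/t$. Lemma~\ref{lem:tilt} and \eqref{eq:t} yield $g(z)\le e^{\epsilon/4}\le1+\epsilon/2$. Together the two estimates prove the first claim.

Next let $S_0\sim\mu$, independently of $N$, and put $Y=N+\one_{S_0}$, so that $Y/r=\lambda+b$. By \eqref{eq:shift} and Bayes' rule, the law of $S_0$ given $Y$ is $(Y/r)\star\mu$. The event $G$ is determined by $Y$, because $\sum_iY_i=M+k$. On $G$ the set $S_1$ is drawn from this same conditional law, and off $G$ we have $S_1=S_0$. Hence $S_1\sim\mu$, that is, $\mu$ is stationary.

By the first claim, the transition matrix has the form $P(S_0,\cdot)=(1-\epsilon)\mu+\epsilon Q(S_0,\cdot)$ with $Q$ stochastic. Stationarity gives $\mu Q=\mu$. Therefore $P^j(S_0,\cdot)=(1-\epsilon^j)\mu+\epsilon^jQ^j(S_0,\cdot)$, which proves the second claim.
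\end{proof}

\section{Conclusion}

Sparsification to $n^{1-\alpha}\poly(k)$ elements follows from the spread inequality \eqref{eq:spread}, and entropic independence is one way to verify that inequality. The exponent of $n$ cannot be improved in general \cite{ADVY22}. It would be interesting to find natural families for which \eqref{eq:spread} can be checked directly with a larger $\alpha$ than entropic independence provides.

\end{document}
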